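\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\artanh}{\operatorname{artanh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Calabi's geodesic method in all dimensions}
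\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Schwarz lemma for convex solutions of $\det\Hess(u)=1$ in every dimension $n$: on a geodesic ball of the Hessian metric, $\Hess(u)$ diverges at most logarithmically in ${\rm SL}(n,\R)/{\rm SO}(n)$, and we find the optimal rate. This rate is small enough to make Calabi's 1958 proof of the Bernstein theorem, originally confined to $n\leq5$, work for all $n$. We also show that the pointwise curvature bound which Calabi wanted for this purpose holds near the boundary for $n\leq 6$ but has no uniform version for large $n$, and we determine the best constant in his intrinsic curvature estimate for $n=2$.
\end{abstract}


\maketitle

\section{Introduction}

By a \emph{solution} we mean a smooth function $u$ on a domain $U\subset\R^n$, $n\geq2$, with $\Hess(u)>0$ and $\det\Hess(u)=1$. We write $g$ for its Hessian metric and $\dist_g(o,\partial U)$ for the infimum of the $g$-lengths of all curves from $o$ that are divergent, i.e. leave every compact subset of $U$. The purpose of this paper is to prove

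\begin{theorem}\label{thm:main}
Let $u$ be a solution, let $o\in U$, and let $\gamma\leq\dist_g(o,\partial U)$ be finite. For $x\in U$ with $r=\dist_g(o,x)<\gamma$, let $e^{2\beta_1},\ldots,e^{2\beta_n}$ be the eigenvalues of $\Hess(u)|_x$ with respect to $\Hess(u)|_o$. Then
\begin{align}
\Bigl(\sum_{i=1}^n\beta_i^2\Bigr)^{1/2}&\leq\frac{\sqrt{n(n-1)}}{n+1}\log\frac{\gamma}{\gamma-r}+2\sqrt n,\label{eq:main}\\
\max_i|\beta_i|&\leq\frac{n-1}{n+1}\log\frac{\gamma}{\gamma-r}+2\sqrt n.\label{eq:main2}
\end{align}
For every $n$, neither coefficient of the logarithm can be lowered, whatever the additive constant.
\end{theorem}

If $\gamma=\dist_g(o,\partial U)$ is finite, it is realized by a divergent minimal unit-speed geodesic $C:[0,\gamma)\to U$, which we call a \emph{shortest geodesic to the boundary}. Calabi \cite{C58} extended J\"orgens's Bernstein theorem \cite{Jor} to $n\leq5$ in two steps: he bounded the curvature at $o$ in terms of $\gamma$, and he bounded the Euclidean length of $C$ in terms of $\gamma$. He observed \cite[p.~122]{C58} that the second step would be easy in any dimension given an inequality
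\begin{equation}\label{eq:dream}
(\gamma-s)^2\Ric(C'(s),C'(s))\leq c^2,\qquad c^2<\frac{n}{n-1}.
\end{equation}
It is enough to have this for $s/\gamma$ close to $1$. In place of \eqref{eq:dream} he used a lemma of Levinson, which yields $c^2=\frac{n-1}{4}$ in an averaged sense and is responsible for the restriction $n\leq5$. The Bernstein theorem was later proved for all $n$ by Pogorelov \cite{Pog}, and again by Cheng-Yau \cite{CY86} and Jost-Xin \cite{JX}. These proofs rest on estimates on compact sublevel sets of extrinsic functions. Santiago Arellano \cite{SA} recently proved \eqref{eq:dream} for $n=2$ and recorded the extension of Calabi's method to $n\geq6$ as an open problem. He asked whether \eqref{eq:dream} holds there as $s\to\gamma$, at least in an integrated sense. He also suggested that the right asymptotic constant for $n=2$ is $c^2=\frac29$, and asked for its analogue in higher dimensions.

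Theorem \ref{thm:main} solves this problem. The left-hand side of \eqref{eq:main} is the distance between the two Hessians in ${\rm SL}(n,\R)/{\rm SO}(n)$, and the curve $\Hess(u)\circ C$ has speed $\sqrt{\Ric(C',C')}$ in this space. Thus, up to the additive constant, \eqref{eq:main} is the distance bound that one would get by integrating \eqref{eq:dream} with
$$c^2=\frac{n(n-1)}{(n+1)^2}<1.$$
For $n=2$ this number is $\frac29$. Since $\frac{n-1}{n+1}<1$, Calabi's second step follows at once from \eqref{eq:main2}.

\begin{corollary}\label{cor:calabi}
In every dimension, a shortest geodesic $C:[0,\gamma)\to U$ from $o$ to the boundary has length at most $\frac{n+1}{2}e^{2\sqrt n}\gamma$ in the Euclidean metric $g|_o$. Consequently the scalar curvature of $g$ satisfies
$$\sqrt{R(o)}\leq\frac{n(n+1)e^{2\sqrt n}}{\dist_{g|_o}(o,\partial U)},$$
and every solution on $\R^n$ is a quadratic polynomial.
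\end{corollary}

The last assertion, and the existence of some dimensional constant in the curvature bound, are known from Pogorelov's work. We do not claim that our constant in this bound is close to optimal.

Levinson's lemma concerns a single geodesic, whereas our argument uses the whole ball. Let $w$ be the left-hand side of \eqref{eq:main}. We first show that $w$ is subharmonic, with a sharp gradient term, and that $\Ric\geq dw\otimes dw$. If a radial barrier touches $w$ from above at a point, then $w$ has grown at least as much as the barrier along every final segment of the minimal geodesic to that point. This forces Ricci curvature on that geodesic, which improves the Laplacian comparison theorem at the one point where the maximum principle needs it. The details are in Section \ref{sec:general}, where we also prove a pointwise bound whose leading constant stays below $2$ in all dimensions:

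\begin{theorem}\label{thm:pointwise}
Along every shortest geodesic to the boundary,
$$(\gamma-s)^2\Ric(C'(s),C'(s))\leq\frac{2(n-1)^2}{n(n+1)}\Bigl(1+n\,\frac{\gamma-s}{\gamma}\Bigr)^2.$$
In particular, for $n\leq6$, \eqref{eq:dream} holds whenever $(\gamma-s)/\gamma$ is below a universal constant.
\end{theorem}

In Section \ref{sec:special} we apply the same idea to maximal hypersurfaces in Minkowski space and to the case $n=2$. The best constant in the next estimate was shown in \cite[Thm 1.4]{SA} to lie between $\pi/\sqrt8$ and $2/\sqrt3$.

\begin{theorem}\label{thm:2d}
For $n=2$, the Gaussian curvature of $g$ satisfies the sharp inequality
$$\sqrt{K(x)}\leq\frac{\pi/\sqrt8}{\dist_g(x,\partial U)}.$$
\end{theorem}

We finish with three constructions. The first shows that for $n\geq6$ no argument based only on the minimality of $C$ can succeed. The other two show why an integrated statement is the appropriate one.

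\begin{theorem}\label{thm:examples}\leavevmode
\begin{itemize}
\item[\textup{(1)}] Let $0<c^2<\frac{n-1}{4}$, $c^2\neq\frac{n}{n-1}$. Some solution has a minimal unit-speed geodesic $C:[0,\gamma)\to U$ with $(\gamma-s)^2\Ric(C',C')\equiv c^2$. If $c^2>\frac{n}{n-1}$, which is possible exactly for $n\geq6$, then $C$ is unbounded in $\R^n$.
\item[\textup{(2)}] For $n=2$, some shortest geodesic to the boundary has $\limsup_{s\to\gamma}(\gamma-s)^2\Ric(C',C')>\frac29$.
\item[\textup{(3)}] For all sufficiently large $n$ and all $\delta>0$, some shortest geodesic to the boundary satisfies $(\gamma-s)^2\Ric(C',C')>\frac{n}{n-1}$ at a point with $\gamma-s<\delta\gamma$.
\end{itemize}
\end{theorem}

Two questions remain open. We do not know whether, for $n\geq7$, \eqref{eq:dream} can fail arbitrarily close to the end of one fixed shortest geodesic to the boundary. Nor do we know whether the distance in \eqref{eq:main} can be replaced by the length of $\Hess(u)\circ C$. Neither is needed for Calabi's method.

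\section{Basic estimates and proof of Theorem \ref{thm:main}}\label{sec:general}

\subsection{The Hessian as a harmonic map}

Set $A_{ijk}:=-\frac12u_{ijk}$ in linear coordinates, and define $A_X$ by $g(A_XY,Z)=A(X,Y,Z)$. We use the following identities from \cite[Section 2]{C58}: the tensors $A$ and $\nabla A$ are totally symmetric and trace-free, and
\begin{equation}\label{eq:structure}
\Rm(X,Y)=-[A_X,A_Y],\qquad \Ric(X,Y)=\tr(A_XA_Y),\qquad \Delta=u^{k\ell}\partial_k\partial_\ell\ \text{ on functions}.
\end{equation}
In particular $\Ric\geq0$ and $R=|A|^2$.

Let $\mathcal P={\rm SL}(n,\R)/{\rm SO}(n)$ be the space of positive definite symmetric matrices of determinant $1$. We identify $\dot H\in T_H\mathcal P$ with the trace-free, $H$-self-adjoint endomorphism $X=\frac12H^{-1}\dot H$, and we set $|X|^2:=\tr X^2$. Then $\mathcal P$ is a Hadamard manifold with parallel curvature tensor $-[[X,Y],Z]$, and its geodesics are the curves $H\exp(2tX)$.

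The map $H:=\Hess(u):(U,g)\to\mathcal P$ has differential $dH(X)=-A_X$, so it pulls back the metric of $\mathcal P$ to $\Ric$. Its tension field is $u^{k\ell}(\partial_k\partial_\ell H-\partial_kH\,H^{-1}\partial_\ell H)$, which vanishes by differentiating $\log\det H=0$ twice. Thus $H$ is harmonic. This is well known, since $H$ is the Gauss map of the graph of $\nabla u$, a maximal submanifold of $\R^{n,n}$; see \cite{Hit,JX}. Fix $o\in U$ and define
$$w(x):=\dist_{\mathcal P}(H(o),H(x))=\Bigl(\sum_i\beta_i^2\Bigr)^{1/2}.$$
This function is locally Lipschitz, and it is smooth where it is positive.

\begin{lemma}\label{lem:w}
On $\{w>0\}$ we have
$$\Ric\geq dw\otimes dw,\qquad \Delta w\geq\frac{2}{\sqrt{n(n-1)}}\,|\nabla w|^2.$$
If $n=2$, then $\log\tanh(w/\sqrt2)$ is harmonic on $\{w>0\}$.
\end{lemma}

\begin{proof}
The first inequality holds because $d:=\dist_{\mathcal P}(H(o),\cdot)$ is $1$-Lipschitz. For the second, fix $x$ and take components in a $g|_x$-orthonormal basis in which the gradient of $d$ at $H(x)$ is $\diag(\xi_1,\ldots,\xi_n)$. Here $\sum\xi_i=0$ and $\sum\xi_i^2=1$, so
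\begin{equation}\label{eq:tracefree}
\max_i|\xi_i|\leq\sqrt{(n-1)/n}.
\end{equation}
The Jacobi operator in this direction multiplies the entry $X_{ij}$ by $-(\xi_i-\xi_j)^2$. Hence the Hessian of $d$ is nonnegative and multiplies $X_{ij}$ by $|\xi_i-\xi_j|\coth(w|\xi_i-\xi_j|)$ whenever $\xi_i\neq\xi_j$. As $H$ is harmonic,
$$\Delta w=\sum_k\nabla^2d\,(A_{e_k},A_{e_k})\geq\sum_{i,j,k}|\xi_i-\xi_j|A_{ijk}^2\geq2\sum_{i,k}|\xi_i-\xi_k|A_{iik}^2.$$
In the last step we kept only the terms with $k\in\{i,j\}$. On the other hand, $\sum_iA_{iik}=0$ gives
$$|\nabla_kw|^2=\Bigl(\sum_i(\xi_i-\xi_k)A_{iik}\Bigr)^2\leq\Bigl(\sum_i|\xi_i-\xi_k|\Bigr)\Bigl(\sum_i|\xi_i-\xi_k|A_{iik}^2\Bigr).$$
The convex function $t\mapsto\sum_i|\xi_i-t|$ equals $n|t|$ at $t=\min\xi_i$ and at $t=\max\xi_i$. By \eqref{eq:tracefree}, the first factor is therefore at most $\sqrt{n(n-1)}$. Summing over $k$ proves the second inequality.

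If $n=2$, then $\mathcal P$ is a surface of curvature $-2$, and $H$ is weakly conformal because $\Ric=Kg$. Thus $|\nabla w|^2=K$ and $\Delta w=\sqrt2\coth(\sqrt2w)|\nabla w|^2$, which is the last claim.
\end{proof}

\subsection{A comparison theorem on geodesic balls}

In this subsection $M^n$ is any Riemannian manifold, $o\in M$, $r:=\dist(o,\cdot)$, and $\gamma<\infty$ is such that every divergent curve from $o$ has length at least $\gamma$. By the Hopf-Rinow argument, the balls $\{r\leq t\}$, $t<\gamma$, are compact, and their points are joined to $o$ by minimal geodesics. As in \cite{C58b}, we deal with the cut locus by means of upper barriers for $r$.

\begin{lemma}\label{lem:barrier}
Let $C:[0,t]\to M$ be a minimal unit-speed geodesic from $o$ to $q$. Let $\varphi$ be continuous and piecewise smooth with $\varphi(0)=0<\varphi(t)$. Then there is a smooth function $\rho\geq r$ near $q$ with $\rho(q)=t$, $|\nabla\rho(q)|=1$ and
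$$\varphi(t)^2\Delta\rho(q)=\int_0^t\bigl((n-1)\varphi'^2-\Ric(C',C')\varphi^2\bigr)\,ds.$$
\end{lemma}

\begin{proof}
Extend each small $X\in T_qM$ to a parallel field along $C$, and let $\rho(\exp_qX)$ be the length of the curve $s\mapsto\exp_{C(s)}(\varphi(s)X(s)/\varphi(t))$. Now apply the first and second variation formulas.
\end{proof}

The next theorem is the heart of the paper. Its model is the metric $d\tau^2+\tau^{2\mu}|dz|^2$ with $w=-\theta\log\tau$.

\begin{theorem}\label{thm:comparison}
Let $0<\mu<\frac12$ and set
$$\theta:=\sqrt{(n-1)\mu(1-\mu)},\qquad\kappa:=\frac{1-(n-1)\mu}{\theta},\qquad J:=\sqrt{\frac{(n-1)(1+\mu)}{1-2\mu}}.$$
Suppose that $\Ric\geq0$. Let $w\geq0$ be locally Lipschitz on $M$ and smooth on $\{w>0\}$, with $\Ric\geq dw\otimes dw$ and $\Delta w\geq\kappa|\nabla w|^2$ on this set. Then, on $\{\gamma/2\leq r<\gamma\}$,
$$w\leq\theta\log\frac{\gamma}{2(\gamma-r)}+J+\max_{r\leq\gamma/2}w.$$
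\end{theorem}

\begin{proof}
It suffices to prove this for all smaller values of $\gamma$. After rescaling we may thus assume that $\gamma=1$ and that $\{r\leq1\}$ is compact. Let
$$F(s):=-\theta\log(2(1-s))+J+\max_{r\leq1/2}w.$$
If the claim is false, then $w-F(r)$ attains a positive maximum over $\{\frac12\leq r<1\}$ at some point $q$. Necessarily $t:=r(q)>\frac12$ and $w(q)>0$. Let $C:[0,t]\to M$ be a minimal geodesic from $o$ to $q$, and put $v:=w\circ C-F$ on $[\frac12,t]$. Then $v$ is Lipschitz and
\begin{equation}\label{eq:v}
v\leq v(t),\qquad v(t)-v(\tfrac12)>J,\qquad \Ric(C',C')\geq(F'+v')^2\ \text{ a.e.}
\end{equation}
Choose $\varphi(s):=2s$ for $s\leq\frac12$ and $\varphi(s):=(2(1-s))^\mu$ for $s\geq\frac12$. Since $\mu<\frac12$, the function $\psi:=F'\varphi^2$ is positive and increasing on $[\frac12,1)$. Integration by parts and \eqref{eq:v} give
\begin{equation}\label{eq:parts}
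\int_{1/2}^t\psi v'\,ds=\psi(\tfrac12)\bigl(v(t)-v(\tfrac12)\bigr)+\int_{1/2}^t\psi'(s)\bigl(v(t)-v(s)\bigr)\,ds\geq0.
\end{equation}
Moreover, by the Cauchy-Schwarz inequality,
$$\int_{1/2}^tv'^2\varphi^2\,ds>J^2\Bigl(\int_{1/2}^1\varphi^{-2}\,ds\Bigr)^{-1}=2(1-2\mu)J^2=2(n-1)(1+\mu).$$
Expanding the square in \eqref{eq:v}, we conclude that
$$\int_0^t\Ric(C',C')\varphi^2\,ds>\int_{1/2}^tF'^2\varphi^2\,ds+2(n-1)(1+\mu).$$
On $[\frac12,1)$ we have $(n-1)\varphi''=-F'^2\varphi$, and hence
$$\int_0^t(n-1)\varphi'^2\,ds-\int_{1/2}^tF'^2\varphi^2\,ds=2(n-1)+2(n-1)\mu-\frac{(n-1)\mu}{1-t}\,\varphi(t)^2.$$
Thus the function $\rho$ of Lemma \ref{lem:barrier} satisfies $\Delta\rho(q)<-(n-1)\mu/(1-t)$. As $F$ is increasing, $w-F(\rho)$ has a local maximum at $q$. At this point, therefore, $|\nabla w|=F'(t)=\theta/(1-t)$ and
$$\Delta w\leq F''(t)+F'(t)\Delta\rho<\frac{\theta(1-(n-1)\mu)}{(1-t)^2}=\kappa|\nabla w|^2,$$
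contrary to our assumption.
\end{proof}

\subsection{The largest Ricci eigenvalue}

We return to solutions $u$. To control $w$ on the inner half of the ball we need a curvature estimate. Calabi's estimate for $R$ would do, but the largest eigenvalue of $\Ric$ gives much better constants. The idea of applying the maximum principle to this eigenvalue is due to Calabi \cite{C72} in the case of hyperbolic affine spheres; see \cite{MRT,Tam} for recent uses and for the corresponding Bochner formula. The gradient term below comes from the Kato inequality of Schoen-Simon-Yau \cite{SSY}.

\begin{lemma}\label{lem:bochner}
Let $\lambda$ be the square root of the largest eigenvalue of $\Ric$. If $\lambda(q)>0$, then there is a smooth function $f\leq\lambda$ near $q$ such that, at $q$,
$$f=\lambda,\qquad f\Delta f-\frac2n|\nabla f|^2\geq\frac{n+1}{n-1}f^4.$$
\end{lemma}

\begin{proof}
Take a unit vector $e\in T_qU$ with $\Ric(e)=\lambda^2e$, extend it by parallel transport along radial geodesics, and let $f:=|A_e|$. We compute at $q$, where $\nabla e=0$ and $\Delta e=0$, in an orthonormal basis with $A_e=\diag(a_1,\ldots,a_n)$. Since $\nabla A$ is totally symmetric and trace-free, commuting derivatives and using \eqref{eq:structure} gives
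$$\Delta A_e=\sum_\ell\bigl([\Rm(e_\ell,e),A_{e_\ell}]-A_{\Rm(e_\ell,e)e_\ell}\bigr)=\lambda^2A_e-\sum_\ell[[A_{e_\ell},A_e],A_{e_\ell}].$$
Writing $B:=\nabla A_e$, we obtain
\begin{equation}\label{eq:bochner}
f\Delta f+|\nabla f|^2=|B|^2+\lambda^4+\sum_\ell|[A_e,A_{e_\ell}]|^2.
\end{equation}
Now $\Ric(e,e_k)=\sum_{i\neq k}(a_i-a_k)A_{iik}$, so
$$\sum_\ell|[A_e,A_{e_\ell}]|^2=\sum_{i,k,\ell}(a_i-a_k)^2A_{ik\ell}^2\geq2\sum_{i,k}(a_i-a_k)^2A_{iik}^2\geq\frac{2}{n-1}\sum_k\Ric(e,e_k)^2=\frac{2\lambda^4}{n-1}.$$
The tensor $B$ is totally symmetric and trace-free. Hence $B_{kkk}^2\leq(n-1)\sum_{i\neq k}B_{iik}^2$ for each $k$, and
$$|B|^2\geq\sum_k\Bigl(B_{kkk}^2+3\sum_{i\neq k}B_{iik}^2\Bigr)\geq\Bigl(1+\frac2n\Bigr)\sum_{i,k}B_{iik}^2\geq\Bigl(1+\frac2n\Bigr)|\nabla f|^2,$$
because $f\nabla_kf=\sum_ia_iB_{iik}$. Inserting both bounds into \eqref{eq:bochner} proves the lemma.
\end{proof}

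\begin{proposition}\label{prop:curv}
Let $\gamma\leq\dist_g(o,\partial U)$ be finite, and let $c_n:=\sqrt{\frac{2(n-1)^2}{n(n+1)}}$. Then, on $\{r<\gamma\}$,
$$\lambda\leq\frac{\sqrt{2n}\,\gamma}{\gamma^2-r^2}\qquad\text{and}\qquad\lambda\leq c_n\Bigl(\frac{2\gamma}{\gamma^2-r^2}+\frac{n}{2\gamma}\Bigr).$$
\end{proposition}

\begin{proof}
Again we may assume that $\gamma=1$ and that $\{r\leq1\}$ is compact. Put $a:=\frac{n+1}{n-1}$ and $p:=(1-r^2)^{-1}$. For $L(r)=bp+d$ with constants $b,d$,
\begin{align*}
Q(L)&:=L\Bigl(L''+\frac{n-1}{r}L'\Bigr)-\frac2nL'^2\\
&\phantom{:}=b^2\Bigl(2np^3+8\,\frac{n-1}{n}\,r^2p^4\Bigr)+bd\,(2np^2+8r^2p^3).
\end{align*}
If $b=\sqrt{2n}$ and $d=0$, then $Q(L)\leq2nb^2p^4\leq aL^4$ because $8\frac{n-1}{n}\leq2n$. If $b=2c_n$ and $d=nc_n/2$, then $ac_n^2=2\frac{n-1}{n}\geq1$ gives
$$Q(L)\leq c_n^2\Bigl(32\,\frac{n-1}{n}\,p^4+16np^3+2n^2p^2\Bigr)\leq ac_n^4\Bigl(2p+\frac n2\Bigr)^4=aL^4.$$
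In either case, suppose that $\lambda/L(r)$ has a maximum $\tau>1$, attained at $q$. Take $f$ from Lemma \ref{lem:bochner}, and take $\rho$ from Lemma \ref{lem:barrier} with $\varphi(s)=s$, so that $\Delta\rho(q)\leq(n-1)/r(q)$. If $q=o$, take $\rho=r$ and note that $L(r)$ is smooth near $o$. Then $f-\tau L(\rho)$ has a local maximum equal to $0$ at $q$. Hence $a\tau^4L^4\leq\tau^2Q(L)\leq a\tau^2L^4$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Apply the second estimate of Proposition \ref{prop:curv} at $C(s)$, where $r=s$, and use $\frac{2\gamma}{\gamma+s}\leq1+\frac{\gamma-s}{\gamma}$ and $1+\frac n2\leq n$. The condition $c_n^2<\frac{n}{n-1}$ reads $2(n-1)^3<n^2(n+1)$, which holds for $2\leq n\leq6$.
\end{proof}

\subsection{The model solution and the main result}

\begin{example}\label{ex:model}
On $\{(x,y)\in\R^{n-1}\times\R:y>0\}$ consider the solution
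$$u=\frac{|x|^2}{2y}+\frac{y^{n+1}}{n(n+1)},\qquad g=y\,|d(x/y)|^2+y^{n-1}dy^2.$$
For $n=2$ this is the Bryant example of \cite[Ex.~3.1]{SA}. The distance to the boundary is $\frac{2}{n+1}y^{(n+1)/2}$. For $o=(0,1)$ we thus have $\gamma=\frac{2}{n+1}$, and on the segment $x=0$, $y\leq1$,
$$\Hess(u)=\diag(y^{-1},\ldots,y^{-1},y^{n-1}),\qquad y=\Bigl(\frac{\gamma-r}{\gamma}\Bigr)^{2/(n+1)}.$$
On this segment, \eqref{eq:main} and \eqref{eq:main2} become equalities when the term $2\sqrt n$ is dropped.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\mu=\frac{1}{n+1}$, the constants of Theorem \ref{thm:comparison} are
$$\theta=\frac{\sqrt{n(n-1)}}{n+1},\qquad\kappa=\frac{2}{\sqrt{n(n-1)}},\qquad J=\sqrt{n+2}.$$
Its hypotheses therefore hold by Lemma \ref{lem:w}. Since $w(o)=0$ and $|\nabla w|\leq\lambda$, the first estimate of Proposition \ref{prop:curv} gives $w\leq\sqrt{2n}\artanh\frac12\leq0.78\sqrt n$ on $\{r\leq\gamma/2\}$. Also $J\leq\sqrt n+0.59$ and $\theta\log2\geq0.32$. Thus \eqref{eq:main} holds with the additive constant $1.78\sqrt n+0.27\leq2\sqrt n$. Inequality \eqref{eq:main2} follows from \eqref{eq:main} and \eqref{eq:tracefree}, and Example \ref{ex:model} proves optimality.
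\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:calabi}]
The $g|_o$-norm of $C'(s)$ is at most $\exp(\max_i|\beta_i|)$. By \eqref{eq:main2}, the $g|_o$-length of $C$ is at most
$$e^{2\sqrt n}\int_0^\gamma\Bigl(\frac{\gamma}{\gamma-s}\Bigr)^{\frac{n-1}{n+1}}ds=\frac{n+1}{2}e^{2\sqrt n}\gamma.$$
So $C$ has a limit in $\R^n$, which lies on $\partial U$ because $C$ is divergent. This bounds $\dist_{g|_o}(o,\partial U)$, and Proposition \ref{prop:curv} gives $R(o)\leq n\lambda(o)^2\leq2n^2/\gamma^2$. Together these prove the curvature bound if $\dist_g(o,\partial U)<\infty$. If $\dist_g(o,\partial U)=\infty$, which must be the case for $U=\R^n$, then letting $\gamma\to\infty$ in Proposition \ref{prop:curv} yields $A\equiv0$.
\end{proof}

\section{Consequences and examples}\label{sec:special}

\subsection{The sharp Schwarz lemma in dimension two}

For $n=2$ our argument can be run without any loss at the center of the ball. The model is the metric $(1-|\sigma|^2)|d\sigma|^2$ on the unit disk, which is the Hessian metric of a solution by \cite[Ex.~3.2 and 3.17]{SA}. It has radius $\pi/4$, and $K=2$ at the origin. Define $\varrho:[0,\pi/4)\to[0,1)$ by
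$$s=\int_0^{\varrho(s)}\sqrt{1-t^2}\,dt.$$

\begin{theorem}\label{thm:schwarz2}
If $n=2$ and $\dist_g(o,\partial U)\geq\pi/4$, then $\tanh(w/\sqrt2)\leq\varrho(r)$ on $\{r<\pi/4\}$.
\end{theorem}

\begin{proof}
By scaling and continuity we may assume that $\{r\leq\pi/4\}$ is compact. Set
$$z:=\tanh(w/\sqrt2),\qquad F_a:=\sqrt2\artanh(\varrho^a),\qquad F:=F_1,\qquad\varphi:=\varrho\sqrt{1-\varrho^2}.$$
Differentiation gives $F'=\sqrt2(1-\varrho^2)^{-3/2}$, $\varphi''=-F'^2\varphi$ and $(\log\varrho)'=1/\varphi$. The function $\psi:=F'\varphi^2$ vanishes at $0$ and is strictly increasing.

Suppose the claim is false. On $\{z>0,\ r<\pi/4\}$ the positive function $\log z/\log\varrho(r)$ then has infimum $a<1$. It tends to $\infty$ as $r\to\pi/4$ and at zeros of $z$ other than $o$. Its lower limit at $o$ is at least $1$ because $z=O(r)$. So $a>0$ is attained at a point $q$. We have $w\leq F_a(r)$, with equality at $q$. Writing $V=-\log\varrho$, we get
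$$F_a'=\frac{a|V'|}{\sqrt2\sinh(aV)}>\frac{|V'|}{\sqrt2\sinh V}=F'.$$
Let $C:[0,t]\to U$ be a minimal geodesic from $o$ to $q$, and let $v:=w\circ C-F$. For $s<t$,
$$v(s)\leq F_a(s)-F(s)<F_a(t)-F(t)=v(t).$$
As in \eqref{eq:parts}, this implies $\int_0^t\psi v'>0$, and hence $\int_0^tK\varphi^2>\int_0^tF'^2\varphi^2$. Lemma \ref{lem:barrier} now gives $\Delta\rho(q)<\varphi'(t)/\varphi(t)$, that is, $\Delta\log\varrho(\rho)<0$ at $q$. Since $\log z$ is harmonic by Lemma \ref{lem:w}, the function $\log z-a\log\varrho(\rho)$ has positive Laplacian at its local maximum $q$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
If $\dist_g(x,\partial U)=\infty$, then $K(x)=0$ by Proposition \ref{prop:curv}. Otherwise take $o=x$ and rescale so that this distance is $\pi/4$. Near $o$ we have $w=(\sqrt{K(o)}+O(r))\,r$, so Theorem \ref{thm:schwarz2} gives $K(o)\leq2$. This is the desired inequality, and the model attains it.
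\end{proof}

\subsection{Maximal hypersurfaces}

Calabi's Bernstein theorem for maximal hypersurfaces \cite{C70} was limited to $n\leq4$, and the general case is due to Cheng-Yau \cite{CY76}. Here, too, Theorem \ref{thm:comparison} gives a sharp estimate and a geodesic proof of completeness.

\begin{theorem}
Let $M^n\subset\R^{n,1}$, $n\geq3$, be a maximal spacelike hypersurface in which all divergent curves from $o$ have length at least $\gamma$. Let $w$ be the hyperbolic angle between the unit normal and its value at $o$. Then, with a constant $b_n$ depending only on $n$,
$$w\leq\frac{n-1}{n}\log\frac{\gamma}{\gamma-r}+b_n\quad\text{on }\{r<\gamma\}.$$
The coefficient $\frac{n-1}{n}$ is optimal.
\end{theorem}

\begin{proof}
The Gauss map into hyperbolic space is harmonic. Its differential is the trace-free shape operator $S$, and $\Ric=S^2$. Where $w>0$ we thus have $\Ric\geq dw\otimes dw$ and $|\nabla w|^2\leq\frac{n-1}{n}|S|^2$, so
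$$\Delta w=(|S|^2-|\nabla w|^2)\coth w\geq\frac{|\nabla w|^2}{n-1}.$$
Apply Theorem \ref{thm:comparison} with $\mu=\frac1n$, for which $\theta=\frac{n-1}{n}$ and $\kappa=\frac{1}{n-1}$. On $\{r\leq\gamma/2\}$, the quantity $\gamma|S|$ is bounded in terms of $n$ by \cite[Eq.~2.9]{JX}, and hence so is $w$. For optimality consider the Lorentzian catenoid, the radial graph over $\R^n\setminus\{0\}$ whose normal makes the angle $\operatorname{arsinh}(|x|^{1-n})$ with the time axis. The distance to its vertex is asymptotic to $|x|^n/n$.
\end{proof}

In a Lorentz frame adapted to $T_oM$, unit tangent vectors have Euclidean norm at most $e^w$. So a shortest divergent geodesic of finite length has finite Euclidean length, and $M$ is complete if it is closed in $\R^{n,1}$.

\subsection{Minimal geodesics}

In the remaining examples we verify minimality as follows. Suppose that $|\nabla b|\leq1$ on $U$ and that a unit-speed curve $C:[0,\gamma)\to U$ satisfies $b(C(s))=\gamma-s$. Then $C$ is a minimal geodesic. If, in addition, $C$ is divergent and $\lim b\leq0$ along all divergent curves of finite length, then $C$ is a shortest geodesic to the boundary.

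\begin{example}[Proof of Theorem \ref{thm:examples}(1)]
Let $\beta:=c\sqrt{(n-1)/n}$ with $c>0$, and let $a:=1-\beta\neq0$ and $a':=1+\frac{\beta}{n-1}$. We look for a solution
$$u(x,y)=y^{2/a}f(y^{-a'/a}x),\qquad x\in\R^{n-1},\quad y>0.$$
The maps $D_t(x,y):=(t^{a'}x,t^ay)$ satisfy $u\circ D_t=t^2u$ and $\det D_t=t^n$. So it suffices to solve $\det\Hess(u)=1$ on $\{y=1\}$, where it is an analytic second-order equation for $f$, affine in $f_{11}$. If $\nabla f(0)=0$, it reduces at $x=0$ to $2(2-a)a^{-2}f\det\Hess(f)=1$. The Cauchy-Kovalevskaya theorem yields a solution near $0$ with
$$f=\frac{a^2}{2(2-a)}+\frac{|x|^2}{2},\quad f_1=0\qquad\text{on }\{x_1=0\}.$$
It has $\Hess(f)|_0=I$, and it is even by uniqueness. Thus $u$ is a solution on a $D_t$-invariant neighborhood of the positive $y$-axis. This axis is a geodesic with arclength parameter $\tau=|a|y^{1/a}$. Along it, with $T:=\partial_\tau$,
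$$\Hess(u)=\diag\bigl((\tau/|a|)^{-\frac{2\beta}{n-1}}I_{n-1},(\tau/|a|)^{2\beta}\bigr),\qquad A_T=\frac{\beta}{\tau}\diag\Bigl(\frac{I_{n-1}}{n-1},-1\Bigr).$$
By \eqref{eq:structure}, $\Rm(X,T)T=k\tau^{-2}X$ for $X\perp T$, where $k:=c^2/(n-1)<\frac14$. In particular $\tau^2\Ric(T,T)=c^2$.

The normalized fields $\partial_{x_i}$ are parallel along the axis, and in the associated Fermi coordinates $(\tau,z)$ the homothety $D_t$ is multiplication by $t$. These coordinates are therefore valid on a cone $U=\{|z|<\epsilon\tau\}$. With $\eta:=|z|/\tau$ we have
$$g^{\tau\tau}=1+k\eta^2+O(\eta^3),\qquad g^{\tau i}=O(\eta^2),\qquad g^{ij}=\delta_{ij}+O(\eta^2).$$
For $b:=\tau+|z|^2/(4\tau)$ and small $\epsilon$, this gives
$$|\nabla b|^2=1+\Bigl(k-\frac14\Bigr)\eta^2+O(\eta^3)\leq1.$$
So the axis, parametrized by $\tau=\gamma-s$, is minimal in $U$. If $c^2>\frac{n}{n-1}$, then $a<0$, and $y\to\infty$ as $s\to\gamma$.
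\end{example}

\subsection{Shortest geodesics to the boundary}

The last two examples rely on the classical linearization of two-dimensional Monge-Amp\`ere equations by the partial Legendre transform; compare \cite[Section 2.5]{SA}. The constants implicit in $\lesssim$ and $\asymp$ are absolute.

\begin{example}[Proof of Theorem \ref{thm:examples}(2)]
For small $\epsilon>0$ and $\zeta=y+ix$, $y>0$, define
$$p(\zeta):=\tfrac34\log\zeta+\cos(\log\zeta),\qquad P:=\Re p,\qquad E:=e^{\epsilon P},\qquad\beta:=\tfrac34\epsilon.$$
Then $\Im p$ is bounded and $E\asymp|\zeta|^\beta$. Consider the metric
$$g=yE^2(dx^2+dy^2)\quad\text{on the sector}\quad\Sigma:=\{y>\epsilon^{5/6}|x|\}.$$

\emph{Step 1: $g$ comes from a solution.} Let $\alpha$ and $h$ be holomorphic primitives of $e^{\epsilon p}$ and $\zeta e^{\epsilon p}$, and set $x_1:=\Im h$, $x_2:=\Re\alpha$. From $dh=\zeta\,d\alpha$ one checks that $\Im\alpha\,dx_1+\Re h\,dx_2$ is closed, say equal to $du$, that $d(\Im\alpha)\,dx_1+d(\Re h)\,dx_2=y|d\alpha|^2=g$, and that $|dx_1\wedge dx_2|$ is the area element of $g$. It remains to see that $(x_1,x_2)$ is injective on $\Sigma$. The level curves of $x_2$ have slope $dy/dx=O(\epsilon)$. Each of them can thus be followed inside $\Sigma$ to the axis $x=0$, on which $x_2$ is strictly increasing. So the level sets of $x_2$ in $\Sigma$ are connected, and $x_1$ is strictly monotone along them.

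\emph{Step 2: an integral.} For $-\frac32<\Re z<\frac12$,
$$\int_0^\infty t^{1/2}\Bigl(\frac{(t+ix)^z+(t-ix)^z}{2}-t^z\Bigr)dt=S(z)|x|^{z+3/2},$$
where
$$S(z):=\frac{\Gamma(\frac32)\Gamma(-z-\frac32)}{\Gamma(-z)}\cos\frac{(2z+3)\pi}{4}.$$
For $\Re z<0$ this follows by inserting $\Gamma(-z)\zeta^z=\int_0^\infty k^{-z-1}e^{-k\zeta}\,dk$, and the general case follows by analytic continuation. By the reflection formula,
$$S'(0)=\frac{\sqrt2\,\pi}{3},\qquad|S(i)|^2=\frac{2\pi}{65}\sinh\pi<1.12<\frac{\pi^2}{8}=\Bigl(\frac34S'(0)\Bigr)^2.$$
Therefore
\begin{equation}\label{eq:sigma}
\sigma(x):=\int_0^\infty t^{1/2}(P(x,t)-P(0,t))\,dt=|x|^{3/2}\Bigl(\frac34S'(0)+\Re(S(i)|x|^i)\Bigr)\asymp|x|^{3/2}.
\end{equation}

\emph{Step 3: the axis is shortest.} For a constant $M$ to be chosen, let
$$b:=\int_0^yt^{1/2}E(0,t)\,dt-\int_y^\infty t^{1/2}(E(x,t)-E(0,t))\,dt+M\epsilon^2x^2\bigl(|\zeta|^{1/2}+y^{1/2}\bigr)^{2\beta-1}.$$
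Since $P$ is even in $x$, $|p'|\lesssim|\zeta|^{-1}$ and $|p''|\lesssim|\zeta|^{-2}$, we have $|E_x|\lesssim\epsilon|x||\zeta|^{\beta-2}$. So the second integral converges, and
$$|b_x|\lesssim(\epsilon+M\epsilon^2)|x||\zeta|^{\beta-1/2},\qquad b_y=y^{1/2}E-D,\qquad D\asymp M\epsilon^2x^2|\zeta|^{\beta-1}y^{-1/2}.$$
On $\Sigma$ we have $D\lesssim M\epsilon^{7/6}y^{1/2}E$. If $M\epsilon$ is small, it follows that $yE^2-b_y^2\asymp M\epsilon^2x^2|\zeta|^{2\beta-1}$, while $b_x^2\lesssim\epsilon^2x^2|\zeta|^{2\beta-1}$. Fixing $M$ large, we get $|\nabla b|\leq1$ on $\Sigma$ for all small $\epsilon$.

On the part of $\partial\Sigma$ with $1\leq|x|\leq e^{2\pi}$ we have $b=-\epsilon\sigma(x)+O(\epsilon^{5/4})$, which is negative by \eqref{eq:sigma}. The map $\zeta\mapsto e^{2\pi}\zeta$ multiplies $b$ by a positive constant, so $b\leq0$ on all of $\partial\Sigma$. Curves of finite length are bounded, because $yE^2\to\infty$ as $\zeta\to\infty$ in $\Sigma$. On the axis, $b$ is the arclength from the vertex. Thus the axis, traversed downwards, is a shortest geodesic to the boundary.

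\emph{Step 4: the curvature.} As $P$ is harmonic, $K=1/(2y^3E^2)$. Along the axis, uniformly in $y$,
\begin{align*}
(\gamma-s)\sqrt K&=\frac{1}{\sqrt2}\int_0^1t^{1/2}e^{\epsilon(P(0,ty)-P(0,y))}\,dt\\
&=\frac{\sqrt2}{3}\Bigl(1-\frac\epsilon2-\epsilon\Re\frac{2iy^i}{3+2i}+O(\epsilon^2)\Bigr).
\end{align*}
The upper limit as $y\to0$ is $\frac{\sqrt2}{3}\bigl(1+(\frac{2}{\sqrt{13}}-\frac12)\epsilon+O(\epsilon^2)\bigr)$, which exceeds $\frac{\sqrt2}{3}$ for small $\epsilon$.
\end{example}

\begin{example}[Proof of Theorem \ref{thm:examples}(3)]
Let $K_\nu$ be the modified Bessel function, and set
$$k(y):=y^{1/n}K_{1/n}(y)=2^{1/n-1}\int_0^\infty t^{1/n-1}e^{-t-y^2/(4t)}\,dt.$$
Then $k''+(1-\frac2n)k'/y=k$. Uniformly in $n$, we have $0<k\lesssim(1+|\log y|)e^{-2y/3}$ and $I:=\int_0^\infty k\,dy\asymp1$. For small $\epsilon$, work on $\{(x,y):y>\epsilon^2\}$, define $Y$ by $y=\frac2nY^{n/2}$, and let
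\begin{align*}
\Lambda&:=\frac{x^2}{2}-\frac{Y^n}{n(n-1)}+\epsilon\Bigl(3k(y)\cos x-\frac14k(2y)\cos2x\Bigr),\\
\Phi&:=\Lambda_{xx}=1+\epsilon\bigl(k(2y)\cos2x-3k(y)\cos x\bigr)\in[\tfrac12,2].
\end{align*}
Then $\Lambda_{YY}+Y^{n-2}\Lambda_{xx}=0$, and $(X,Y)$ with $X:=\Lambda_x$ are global coordinates. With $z\in\R^{n-2}$, the function
$$u(z,X,Y):=\frac{|z|^2}{2Y}+x\Lambda_x-\Lambda$$
has the Hessian metric
$$g=Y|d(z/Y)|^2+\Phi\,(dx^2+dy^2).$$
Its volume element is $dz\,dX\,dY$, so $u$ is a solution. Now let
$$b:=\int_{\epsilon^2}^y\sqrt{\Phi(0,t)}\,dt-\int_y^\infty\Bigl(\sqrt{\Phi(x,t)}-\sqrt{\Phi(0,t)}\Bigr)dt+M\epsilon^2e^{-y}\sin^2x.$$
We have $b_y=\sqrt\Phi-M\epsilon^2e^{-y}\sin^2x$ and $|b_x|\lesssim(\epsilon+M\epsilon^2)e^{-y/2}|\sin x|$. So $|\nabla b|\leq1$ for a fixed large $M$ and all small $\epsilon$, independently of $n$. On the boundary $y=\epsilon^2$, again uniformly in $n$,
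$$b=-(1-\cos x)\Bigl(\frac{\epsilon I}{2}(2-\cos x)+O(\epsilon^2)\Bigr)\leq0.$$
Along any divergent curve of finite length, $y\to\epsilon^2$. Hence the line $z=0$, $x=0$, traversed downwards from \emph{any} of its points, is a shortest geodesic to the boundary.

On this line $\Hess(u)$ is diagonal with $u_{YY}=\Phi Y^{n-2}$. By \eqref{eq:structure}, $\sqrt{\Ric(C',C')}\geq\frac12|\partial_s\log u_{YY}|$, so
\begin{equation}\label{eq:lower}
(\gamma-s)\sqrt{\Ric(C',C')}\geq\frac{1}{\sqrt\Phi}\Bigl(\frac{n-2}{ny}+\frac{\Phi_y}{2\Phi}\Bigr)\int_{\epsilon^2}^y\sqrt{\Phi(0,t)}\,dt.
\end{equation}
As $n\to\infty$, $\Phi(0,y)$ converges locally smoothly to $1+\epsilon p(y)$, where $p(y):=K_0(2y)-3K_0(y)$. For fixed $y$, the limit of the right-hand side of \eqref{eq:lower} is therefore
$$1+\frac{\epsilon}{2y}G(y)+O(\epsilon^2),\qquad G(y):=\int_0^yp(t)\,dt-yp(y)+y^2p'(y).$$
Here $G(0^+)=0$, and Bessel's equation gives $G'(y)=y^2(4K_0(2y)-3K_0(y))$. This is positive for small $y$ because $K_0(y)\sim-\log y$. Fix $y_0$ with $G(y_0)>0$, and then fix $\epsilon$ so small that the above limit exceeds $1$ at $y_0$. For all large $n$ we obtain $(\gamma-s)^2\Ric(C',C')>\frac{n}{n-1}$ at $y=y_0$. Finally, moving the starting point of $C$ upwards makes $\gamma$ arbitrarily large without changing $\gamma-s$ at this point.
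\end{example}

\end{document}
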